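\documentclass[pre,amsmath,amssymb,onecolumn,10pt]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{{\cal P}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bq}{{\bf q}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bk}{{\bf k}}

\begin{document}

\title{Burgers dynamics for Poisson point process initial conditions in any dimension: density correlations and collision rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inviscid Burgers dynamics in $d$ dimensions when the initial velocity potential is a Poisson point process of intensity $\psi^{-\alpha}$ and matter follows the geometrical adhesion model. We obtain the exact density correlation function in every dimension and at all separations, as a sum of $d+1$ double integrals. The result covers the whole range $\alpha>(d+3)/2$ where the mass variance is finite. For $d\geq2$ the correlation diverges as $x^{1-d}$ at small distance. At low wavenumber the power spectrum scales as $k^{2(\alpha-d-1)}$ for $d+1<\alpha<d+3$, with an explicit amplitude, and as $k^4$ for $\alpha>d+3$. It vanishes at the origin if and only if $\alpha>d+1$. We also go beyond equal-time statistics and derive the exact rates at which shock nodes merge, exchange mass and fragment. In two and three dimensions we evaluate these rates in closed form for $\alpha=d+1$ and for the Kida regime $\alpha\to\infty$.
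\end{abstract}

\maketitle

\section{Introduction}

The Burgers equation \cite{Burgers,Bec} is one of the few nonlinear field equations whose solutions can be followed analytically from random initial data. In cosmology it defines the adhesion model \cite{GSS,Vergassola}, where the shock network stands for the cosmic web and the main observable is the density of matter. In the geometrical version of this model \cite{GMS,Vergassola,BV}, the density is the Jacobian of the inverse Lagrangian map. On the line it is linear in the velocity gradient, so that its correlation follows from that of the velocity. In dimension $d\geq2$ it is a determinant and this shortcut is lost. The dynamics also change, because collisions can redistribute or split the masses instead of merging them. Bernardeau and Valageas described these collisions qualitatively \cite{BV} and studied the two-dimensional density field numerically \cite{VB}.

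Poisson point processes form a tractable class of initial potentials \cite{Albeverio,Bernard,Gurbatov,Gueudre}, which contains the late-time regime found by Kida \cite{Kida} for Gaussian data. For a power-law intensity, Valageas \cite{V1} recently derived the one-dimensional equal-time statistics, including the density correlation and power spectrum for $\alpha>5/2$, and left higher dimensions open. He then treated the Weibull class, again on the line \cite{V2}. In higher dimensions, Gueudr\'e and Le Doussal \cite{Gueudre} obtained the one-point distributions and the velocity jumps across walls. At a fixed time the shock network is the $\beta'$-Voronoi tessellation of Gusakova, Kabluchko and Th\"ale \cite{GKT1,GKT2}, whose results give the mass distribution of a single node and the number densities of faces. None of these works gives the correlation of the masses or their collision rates for $d\geq2$.

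In this paper we obtain both. Our main result, Eq.(\ref{eq:gj}), is the exact density correlation in any dimension. We sort the pairs of nodes by their number of common contact points, as Heinrich and Muche \cite{HM} did for the unweighted vertices of the Poisson--Voronoi tessellation. The new observation is that the mass of a node is also the Jacobian of its position. Mass-weighted averages therefore contain squared determinants, which can be integrated exactly. We then derive the low-wavenumber power spectrum, Eqs.(\ref{eq:P1})-(\ref{eq:P3}), and the collision rates, Eqs.(\ref{eq:omega}) and (\ref{eq:W}).

We define the model in Section~\ref{sec:model}. Section~\ref{sec:xi} is devoted to the density correlation and Section~\ref{sec:P} to the power spectrum. We study collisions in Section~\ref{sec:rates} and the limit $\alpha\to\infty$ in Section~\ref{sec:Kida}. Section~\ref{sec:end} summarizes the results and their range of validity.

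\section{Equations of motion and initial conditions}
\label{sec:model}

\subsection{Equations of motion}

The velocity ${\bf v}=-\nabla\psi$ obeys $\partial_t{\bf v}+({\bf v}\cdot\nabla){\bf v}=\nu\nabla^2{\bf v}$ with $\nu\to0^+$. For an initial potential made of points $(\bq_i,\psi_i)$, the Hopf--Cole solution is \cite{Bec,V1}
\be
\psi(\bx,t)=\max_i\left[\psi_i-\frac{|\bx-\bq_i|^2}{2t}\right].
\label{eq:psi}
\ee
The function $H=|\bx|^2/2+t\psi$ is convex, and we denote its Legendre transform by $\varphi(\bq)$. In the geometrical adhesion model the particle $\bq$ is located at $\bx=\nabla\varphi(\bq)$. For a unit initial density, $\rho=\det(\partial^2H/\partial x_i\partial x_j)$ is thus the Monge--Amp\`ere measure of $H$. For $d=1$ this is the density studied in \cite{V1}. For $d\geq2$ it differs, inside the shocks, from the solution of the standard continuity equation \cite{BV}.

\subsection{Initial condition and self-similarity}

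The points $(\bq_i,\psi_i)$ form a Poisson process of intensity $\psi^{-\alpha}d\bq\,d\psi$ on $\psi>0$, with
\be
\beta\equiv\alpha-1-d/2>0 .
\ee
We have $\psi(\bx,t)\leq c$ when no point lies above the paraboloid $\cP_{\bx,c}(\bq)=c+|\bq-\bx|^2/(2t)$. The mean number of such points is $t^{d/2}u(c)$, where
\be
u(c)=(2\pi)^{d/2}\frac{\Gamma(\beta)}{\Gamma(\alpha)}\,c^{-\beta}.
\ee
The potential is positive everywhere, because the points accumulate near $\psi=0$. The rescalings $\bq\propto L(t)$ and $\psi\propto L(t)^2/t$ remove the time, with
\be
L(t)=t^{\gamma},\qquad \gamma=\frac12+\frac{d}{4\beta}.
\ee
We set $t=1$ unless stated otherwise. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $d$ and $\alpha$, and $V_d$ is the volume of the unit ball.

\subsection{Geometrical interpretation and shock nodes}

The regions where a given point achieves the maximum (\ref{eq:psi}) are the voids. They form a locally finite tessellation whose vertices, the shock nodes, belong to exactly $d+1$ voids \cite{GKT1}. A node at $\bx$ corresponds to a paraboloid $\cP_{\bx,c}$ with $d+1$ contact points and no point above. All the matter lies in the nodes, and the mass of a node is the volume of its contact simplex,
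\be
m=\frac{1}{d!}\left|\det[X_0,\dots,X_d]\right|,\qquad X_i=(1,\bq_i).
\ee
This determinant does not depend on the origin chosen for $\bq$. It is also the Jacobian from $(\bx,c)$ to the heights of the contact points,
\be
1=\int d\bx\,dc\;d!\,m\prod_{i=0}^d\delta_D\big(\psi_i-\cP_{\bx,c}(\bq_i)\big).
\label{eq:jac}
\ee

We use two standard tools. By the Mecke formula \cite{LPbook}, the mean of a sum over ordered tuples of distinct Poisson points is an integral against the product of their intensities, the other points remaining an unperturbed Poisson process. By the Cauchy--Binet formula, any measure $\mu(d\bq)$ with finite second moments satisfies
\be
\frac{1}{(d+1)!}\int\prod_{i=0}^d\mu(d\bq_i)\,\det[X_0,\dots,X_d]^2=\det\int\mu(d\bq)\,XX^T .
\label{eq:CB}
\ee
For a whole paraboloid, with the origin at $\bx$, an integration by parts gives
\be
M^0\equiv\int d\bq\,\cP^{-\alpha}XX^T={\rm diag}(\beta u/c,u,\dots,u),\qquad \det M^0\,dc=u^d\,|du| .
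\label{eq:M0}
\ee
The mean density is then $\int dc\,e^{-u}\det M^0/d!=1$, as it should be.

Next, we write $\bq_i=\bx+\sqrt{2c}\,\bz_i$. Let the $\bz_i$ be independent, with probability density $f(\bz)\propto(1+|\bz|^2)^{-\alpha}$, and let $\Delta$ be the volume of their simplex. The number density $N$ of the nodes and their mass moments are given, in agreement with \cite{GKT1}, by
\be
N\langle m^s\rangle=\frac{\langle\Delta^{s+1}\rangle}{d+1}\int_0^\infty dc\,e^{-u}\left(\frac{\beta u}{c}\right)^{d+1}(2c)^{d(s+1)/2}.
\label{eq:Nm}
\ee
The moment $\langle\Delta^3\rangle$ is finite if and only if $\langle|\bz|^3\rangle$ is, and the integral over $c$ for $s=2$ then converges. Therefore $\xi_0\equiv N\langle m^2\rangle$ is finite exactly when
\be
\beta>1/2,\quad\mbox{that is,}\quad\alpha>(d+3)/2 .
\label{eq:range}
\ee
Outside this range the mass in any ball has infinite variance. We assume (\ref{eq:range}) in Sections~\ref{sec:xi} and \ref{sec:P}.

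\section{Two-point density correlation}
\label{sec:xi}

\subsection{Two first-contact paraboloids}

Two distinct nodes have $j$ contact points in common, with $0\leq j\leq d$. Setting $\bx=\bx_2-\bx_1$ and $x=|\bx|$, we split the density correlation accordingly,
\be
\langle\rho(\bx_1)\rho(\bx_2)\rangle=1+\xi(x)=\xi_0\,\delta_D(\bx)+\sum_{j=0}^dg_j(x),
\label{eq:split}
\ee
and we write $p=d-j$ throughout.

Let $\bq=(s,\by)$, where $s$ is measured from $\bx_1$ towards $\bx_2$ and $\by\in\mathbb R^{d-1}$. The paraboloids $\cP_r=\cP_{\bx_r,c_r}$, $r=1,2$, satisfy $\cP_1-\cP_2=x(s-a)$. They meet above the plane $s=a$, at height $\psi+|\by|^2/2$, where
\be
c_1=\psi-\frac{a^2}{2},\qquad c_2=\psi-\frac{(x-a)^2}{2},\qquad dc_1dc_2=x\,d\psi\,da .
\label{eq:c12}
\ee
The common contact points lie on this plane. The other $p+1$ contact points of node $r$ lie in the half-space $\Omega_r$ where $\cP_r$ is the lower paraboloid.

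Transverse integrals involve the measure $\nu(d\by)=(\psi+|\by|^2/2)^{-\alpha}d\by$. The representation $w^{-\alpha}=\int_0^\infty dl\,l^{\alpha-1}e^{-lw}/\Gamma(\alpha)$ makes it a mixture of Gaussians. Hence the integral of a monomial of degree $2k\leq4$ equals its standard Gaussian average multiplied by
\be
\lambda_k(\psi)=(2\pi)^{(d-1)/2}\frac{\Gamma(\beta+3/2-k)}{\Gamma(\alpha)}\,\psi^{k-\beta-3/2},\qquad\lambda_k'=-\lambda_{k-1}.
\label{eq:lambda}
\ee
The longitudinal integrals that we need are
\be
A_k(\psi,a)=\int_0^\infty d\tau\,\tau^k\lambda_0\Big(\psi-a\tau+\frac{\tau^2}{2}\Big),\qquad
I(\psi,a)=\int_0^\infty d\tau\,\lambda_1\Big(\psi-a\tau+\frac{\tau^2}{2}\Big).
\ee
Here $A_0$ and $I$ are incomplete beta functions, while $A_1=aA_0+\lambda_1(\psi)$ and $A_2=aA_1+I$. We also define
\be
D=A_0A_2-A_1^2,\qquad E=A_2\,I .
\ee
On $I$, $D$ and $E$, the subscript $1$ means evaluation at $(\psi,a)$ and the subscript $2$ at $(\psi,x-a)$. The probability that no point lies above either paraboloid is $e^{-I_1-I_2}$.

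We now apply the Mecke formula to the $2d+2-j$ contact points and insert Eq.(\ref{eq:jac}) for each node. A common point carries two Dirac factors, whose product is $\delta_D(\psi_i-\cP_1)\,\delta_D(s_i-a)/x$. Each node carries its mass times its Jacobian, that is, $\det[X]^2/d!$. Dividing by the number $j!\,(p+1)!^2$ of orderings, we obtain
\be
g_j(x)=\frac{1}{d!^2\,j!\,x^j}\int_0^\infty dc_1dc_2\,e^{-I_1-I_2}\int\prod_{i=1}^j\nu(d\by_i)\;T_1T_2,
\label{eq:gjT}
\ee
with
\be
T_r=\frac{1}{(p+1)!}\int_{\Omega_r}\prod_{i=j+1}^{d+1}d\bq_i\,\cP_r(\bq_i)^{-\alpha}\,\det[X_1,\dots,X_{d+1}]^2 .
\label{eq:Tdef}
\ee
All integrands are nonnegative, so the order of the integrations is free.

\subsection{Integration over the contact points}

Let $M_r=\int_{\Omega_r}d\bq\,\cP_r^{-\alpha}XX^T$. We add atoms of weights $\epsilon_i$ at the common points and use Eq.(\ref{eq:CB}). This shows that $T_r$ is the coefficient of $\epsilon_1\cdots\epsilon_j$ in $\det(M_r+\sum_i\epsilon_iX_iX_i^T)$, whence
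\be
T_r=\det M_r\;\det\big[X_i^TM_r^{-1}X_k\big]_{1\leq i,k\leq j}.
\label{eq:T}
\ee
We take as longitudinal coordinate the distance $\tau$ to the plane, so that $X=(1,\tau,\by)$. Then $M_r$ has the block $\left(\begin{smallmatrix}A_0&A_1\\A_1&A_2\end{smallmatrix}\right)$ followed by $d-1$ diagonal entries $I_r$. The common points have $\tau=0$, so that $X_i^TM_r^{-1}X_k=A_2/D_r+\by_i\cdot\by_k/I_r$. Subtracting the first row and column from the others leaves the constant $A_2/D_r$ in a single entry. This gives
\be
T_r=I_r^{\,p-1}\big(D_r\,G+E_r\,\widetilde G\big),
\label{eq:TG}
\ee
where $G$ is the Gram determinant of $\by_1,\dots,\by_j$ and $\widetilde G$ that of $\by_2-\by_1,\dots,\by_j-\by_1$. For $j=1$ we have $\widetilde G=1$, and for $j=0$ we set $G=1$ and $\widetilde G=0$.

It remains to integrate $G^2$, $G\widetilde G$ and $\widetilde G^2$ for $j\geq1$. Suppose first that the $\by_i$ are standard Gaussian vectors. By Gram--Schmidt orthogonalization, $G$ is a product of independent $\chi^2$ variables with $d-1,\dots,d-j$ degrees of freedom. Its second moment $b_j$ thus obeys
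\be
b_j=p(p+2)\,b_{j-1},\qquad b_{j-1}=\frac{(d-1)!\,(d+1)!}{p!\,(p+2)!}.
\ee
We make an orthogonal change of the $j$ vectors such that the last one is $\sum_i\by_i/\sqrt j$. Then $\widetilde G$ is $j$ times the Gram determinant of the first $j-1$ new vectors. Moreover, $G$ is that determinant times an independent $\chi^2$ variable with $p$ degrees of freedom. The Gaussian averages of $G\widetilde G$ and $\widetilde G^2$ are therefore $jp\,b_{j-1}$ and $j^2b_{j-1}$.

We return to the measure $\nu$ by counting degrees. The three polynomials are homogeneous, of degrees $4j$, $4j-2$ and $4j-4$, and they have degree at most four in each $\by_i$. Only even degrees contribute. In $G^2$ every vector has degree four. In $G\widetilde G$ exactly one has degree two. In $\widetilde G^2$, either two vectors have degree two or one vector is absent. The terms without $\by_i$ are found by setting $\by_i=0$, which turns $\widetilde G$ into the Gram determinant of the other vectors. Together they account for $j\,b_{j-1}$ out of the total $j^2b_{j-1}$. Equation (\ref{eq:lambda}) now yields
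\begin{align}
\int\nu^{\otimes j}\,G^2&=p(p+2)\,b_{j-1}\,\lambda_2^j,\qquad
\int\nu^{\otimes j}\,G\widetilde G=jp\,b_{j-1}\lambda_1\lambda_2^{j-1}=-p\,b_{j-1}\,\partial_\psi\lambda_2^j,\nonumber\\
\int\nu^{\otimes j}\,\widetilde G^2&=b_{j-1}\left[j\lambda_0\lambda_2^{j-1}+j(j-1)\lambda_1^2\lambda_2^{j-2}\right]=b_{j-1}\,\partial_\psi^2\lambda_2^j .
\end{align}
Substituting into Eq.(\ref{eq:gjT}), we obtain for $0\leq j\leq d$ and $x>0$
\begin{align}
g_j(x)={}&\frac{(d+1)\,x^{1-j}}{d\;j!\,p!\,(p+2)!}\int_{-\infty}^\infty da\int_{\psi_{\min}}^\infty d\psi\;e^{-I_1-I_2}\,(I_1I_2)^{p-1}\nonumber\\
&\times\Big[p(p+2)D_1D_2\,\lambda_2^j-p\,(D_1E_2+E_1D_2)\,\partial_\psi\lambda_2^j+E_1E_2\,\partial_\psi^2\lambda_2^j\Big],
\label{eq:gj}
\end{align}
where $\psi_{\min}=\max[a^2,(x-a)^2]/2$. The case $j=0$ follows directly from Eq.(\ref{eq:TG}). Equations (\ref{eq:split}) and (\ref{eq:gj}) give the exact density correlation. Every term is nonnegative, and the number of integrations does not grow with $d$.

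\subsection{Large separations}

We first bound the integrands, so that limits can be taken inside the integrals. Let $u_r=u(c_r)$. The region above either paraboloid contains the region above each of them, so $I_1+I_2\geq(u_1+u_2)/2$. From Eqs.(\ref{eq:M0}) and (\ref{eq:range}) we have $X^T(M_r^0)^{-1}X\leq2\cP_r/u_r$. Extending the integrals (\ref{eq:Tdef}) to all space and applying Hadamard's inequality to Eq.(\ref{eq:T}) gives
\be
T_r\leq\det M_r^0\prod_{i=1}^j\frac{2\cP_r(\bq_i)}{u_r},\qquad
\int\nu^{\otimes j}\,T_1T_2\lesssim\frac{\det M^0_1\det M_2^0}{(u_1u_2)^j}\,\psi^{j(1/2-\beta)} .
\label{eq:bound}
\ee
Since $\psi\geq x^2/8$, the integrand of $x^{2\beta j}g_j$ over $du_1du_2$ is bounded by a multiple of $(u_1u_2)^pe^{-(u_1+u_2)/2}$. Thus $g_j\lesssim x^{-2\beta j}$ for all $x>0$.

For $j=0$ we must also control the difference from unity. Outside $\Omega_r$ we have $\cP_r\geq(\cP_1+\cP_2)/2\geq x^2/8+|\bq-\bar\bx|^2/2$, where $\bar\bx$ is the midpoint of the nodes. Therefore $0\leq u_r-I_r\lesssim x^{-2\beta}$, and
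\be
0\leq1-\frac{\det M_r}{\det M_r^0}\leq{\rm Tr}\left[(M_r^0)^{-1}(M^0_r-M_r)\right]\leq2(\alpha-1)\frac{u_r-I_r}{u_r}.
\ee
Dominated convergence thus applies to both $x^{2\beta}(g_0-1)$ and $x^{2\beta}g_1$.

At fixed $c_1$ and $c_2$ we have $a\simeq x/2$ and $\psi\simeq x^2/8$. Let $\varepsilon=(x/2)\lambda_1(x^2/8)\propto x^{-2\beta}$ and $\varepsilon'=\varepsilon/(2\beta)$, so that $u_r-I_r\simeq\varepsilon'$. With the origin at $\bx_r$, the transverse diagonal entries of $M_r^0-M_r$ are $\varepsilon'$ to leading order, the longitudinal one is $\varepsilon+\varepsilon'$, and all other entries are $o(\varepsilon)$. Hence
\be
e^{-I_r}\det M_r=e^{-u_r}\det M_r^0\left[1+\varepsilon'-\frac{\varepsilon+d\varepsilon'}{u_r}+o(\varepsilon)\right].
\ee
The mean of $1/u$ for the weight $u^de^{-u}/d!$ is $1/d$, so $g_0=1-2\varepsilon/d+o(\varepsilon)$. For $j=1$, Eq.(\ref{eq:T}) gives $T_r\simeq\det M_r^0\,(a^2+|\by|^2)/u_r$, whence
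\be
g_1\simeq\frac{a^4\lambda_0+2(d-1)a^2\lambda_1+(d^2-1)\lambda_2}{d^2x}\simeq\frac{\varepsilon}{2d^2}\left[2\beta+2d-1+\frac{d^2-1}{2\beta-1}\right].
\ee
The two corrections add up to $\varepsilon(2\beta-d)(2\beta-d-2)/[2d^2(2\beta-1)]$, that is,
\be
\lim_{x\to\infty}x^{2\beta}\xi(x)=\frac{2^{3\alpha-d-3}\,\pi^{(d-1)/2}\,\Gamma(\beta-1/2)}{d^2\,\Gamma(\alpha)}\,(\alpha-d-1)(\alpha-d-2).
\label{eq:tail}
\ee
For $d=1$ this is the amplitude $2^{3\alpha-4}(\alpha-3)/(\alpha-1)$ found in \cite{V1} from the velocity correlation. In general the tail is negative for $d+1<\alpha<d+2$ and positive on both sides of this interval. For $\alpha<d+1$ it is not integrable.

\subsection{Small separations}

Let $x\leq1$. By symmetry we may restrict Eq.(\ref{eq:gj}) to $a>x/2$, where we use the variables $(c_1,a)$. If we keep one of the integrals (\ref{eq:Tdef}) within $\Omega_2$, the bound (\ref{eq:bound}) gains a factor $2(\alpha-1)I_2/u_2$. We always have $I_2\leq u_2$, and for $a\geq1$ we have $I_2\leq I(\psi,0)\lesssim a^{-2\beta}$. The factors $u_2^ne^{-u_2/2}/c_2$ with $n\geq0$ are bounded, and $\psi\geq c_1$. The integrand of $x^{j-1}g_j$ is therefore dominated by a multiple of
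\be
e^{-u_1/2}\,u_1^{p+1}\,c_1^{-1-j(\beta-1/2)}\min(1,a^{-2\beta}),
\ee
which is integrable. Each $x^{j-1}g_j$ has a finite limit and the term $j=d$ dominates,
\be
x\to0^+:\quad 1+\xi(x)\simeq B\,x^{1-d},\qquad
B=\frac{d+1}{2d\;d!}\int_{-\infty}^\infty da\int_{a^2/2}^\infty d\psi\,e^{-u(\psi-a^2/2)}A_2(\psi,a)A_2(\psi,-a)\,\partial_\psi^2\lambda_2^d .
\label{eq:small}
\ee
Thus the correlation, which is finite at $0^+$ on the line, diverges as $1/x$ in two dimensions and as $1/x^2$ in three. The divergence comes from nodes joined by a short edge of the tessellation, as for the unweighted vertices of \cite{HM}. It is integrable, so the mass in a bounded region has a finite variance throughout the range (\ref{eq:range}).

\section{Density power spectrum}
\label{sec:P}

\subsection{Response to an additional peak}

We define the power spectrum by $\xi(x)=\int d\bk\,e^{i\bk\cdot\bx}P(k)$. For $\alpha>d+1$ its low-$k$ behavior depends on cancellations that the tail (\ref{eq:tail}) does not reveal. They express the conservation of mass and of the center of mass, as in the classical argument for a $k^4$ tail \cite{Peebles}. We make this argument exact with the martingale variance identity of Last and Penrose \cite{LP}. For a square-integrable functional $Y$ of our process it reads
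\be
{\rm Var}\,Y=\int d\bq\int_0^\infty dh\,h^{-\alpha}\left\langle\langle\delta_{\bq,h}Y\,|\,{\cal F}_h\rangle^2\right\rangle,
\ee
where $\delta_{\bq,h}Y$ is the change of $Y$ when the point $(\bq,h)$ is added, and ${\cal F}_h$ denotes conditioning on the points lower than $h$.

Let $\sigma_R$ be the change of $\rho$ when we add a point at the origin with height $h=R^2/2$, and let $\hat\sigma_R(\bk)=\int e^{-i\bk\cdot\bx}\sigma_R(d\bx)$. We take for $Y$ the integral of $\rho$ against a smooth function of compact support. Homogeneity and Plancherel's theorem then give
\be
P(k)=\frac{2^\alpha}{(2\pi)^d}\int_0^\infty dR\,R^{1-2\alpha}\,\Sigma(k,R),\qquad
\Sigma(k,R)=\left\langle|\langle\hat\sigma_R(\bk)\,|\,{\cal F}_h\rangle|^2\right\rangle\leq\langle|\hat\sigma_R(\bk)|^2\rangle .
\label{eq:Pexact}
\ee

The new point replaces $H$ by $\max(H,h)$, and $\varphi$ by a function $\varphi_R\leq\varphi$. Only the particles in $U=\{\varphi_R<\varphi\}$ move. Their old and new positions both lie in $\{H\leq h\}$, since a maximizer outside this set would be common to the two Legendre transforms. As $H\geq|\bx|^2/2$, these positions satisfy $|\bx|\leq R$. The set $U$ is bounded, so $\int d\bq\,\nabla(\varphi_R-\varphi)=0$. Thus $\sigma_R$ has zero mass and zero first moment, and Taylor's formula gives
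\be
|\hat\sigma_R(\bk)|\leq|U|\,\min(2,k^2R^2).
\label{eq:sigma}
\ee

To bound the displaced mass $|U|$ we set $R_i=\sqrt{2\psi_i}$. A contact point of a node in $\{H\leq h\}$ obeys $0<R_i^2-|\bx-\bq_i|^2\leq R^2-|\bx|^2$, which implies $\big||\bq_i|-R_i\big|\leq R$. The set $U$ lies in the convex hull of the points that satisfy this last condition. Those with $R_i\leq R$ are in the cube $[-2R,2R]^d$, and the others have $|\bq_i|\leq2R_i$. Hence $U$ lies in the Minkowski sum of the cube and of the segments $[0,\bq_i]$ with $R_i>R$. The volume of a sum of segments is the sum of the absolute determinants of their $d$-element subsets, so that
\be
|U|\leq(8R)^d\prod_{R_i>R}(1+R_i/R).
\ee
The radii $r=R_i$ in this product form a Poisson process of intensity $n(r)\lesssim R\,r^{-2-2\beta}$. The $s$-th moment of the product is $\exp\int_R^\infty dr\,n(r)[(1+r/R)^s-1]$, which is bounded for $R\geq1$ if $s<1+2\beta$. Thus $|U|/R^d$ has a bounded moment of some order $s>2$ for $R\geq1$.

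For $R<1$, the set $U$ lies in the convex hull built for $R=1$. It is empty as soon as one point has $R_i>|\bq_i|+R$, because then $H>h$ for $|\bx|\leq R$. The mean number of such points is proportional to $R^{-2\beta}$. H\"older's inequality then gives, for some $K>0$ and all $R>0$,
\be
\langle|U|^2\rangle\lesssim R^{2d}\,e^{-KR^{-2\beta}}.
\label{eq:U}
\ee

Finally, we let $R\to\infty$. By homogeneity $H(R\bx)/R^2\to|\bx|^2/2$ in probability, and by convexity the convergence is locally uniform. Monge--Amp\`ere measures are weakly continuous under such limits \cite{Gutierrez}. The measure of $\max(|\bx|^2/2,1/2)$ is obtained by sweeping the mass of the unit ball uniformly onto its boundary. At fixed $w=kR$ we therefore have
\be
R^{-d}\,\hat\sigma_R(\bk)\to F(w)=-\frac{(2\pi)^{d/2}}{d}\,w^{1-d/2}J_{d/2+1}(w),\qquad R^{-2d}\,\Sigma(k,R)\to F(w)^2 .
\label{eq:F}
\ee
The first limit holds in mean square, thanks to the moment of order $s>2$. The second follows because $F$ is deterministic and conditional averaging is a contraction. In the same way, for a unit vector ${\bf e}$, we have in mean square
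\be
R^{-d-2}\,Q_R\to\frac{V_d}{d(d+2)},\qquad\mbox{where}\quad Q_R=\frac12\int({\bf e}\cdot\bx)^2\,\sigma_R(d\bx).
\label{eq:Q}
\ee

\subsection{Low wavenumbers}

We change variable to $w=kR$ in Eq.(\ref{eq:Pexact}). By Eqs.(\ref{eq:sigma}) and (\ref{eq:U}), the integrand of $k^{2(d+1-\alpha)}P(k)$ is dominated by a multiple of $w^{2d+1-2\alpha}\min(1,w^4)$. This is integrable for $d+1<\alpha<d+3$. The limit is the Weber--Schafheitlin integral $2^\alpha d^{-2}\int_0^\infty dw\,w^{1-2\beta}J_{d/2+1}(w)^2$, and we obtain for $k\to0$
\be
d+1<\alpha<d+3:\quad P(k)\simeq C\,k^{2(\alpha-d-1)},\qquad
C=\frac{2^{\alpha-1}\,\Gamma(\beta-1/2)\,\Gamma(d+3-\alpha)}{\sqrt\pi\,d^2\,\Gamma(\beta)\,\Gamma(\alpha)} .
\label{eq:P1}
\ee
For $d=1$ this agrees with \cite{V1} and extends that result to $2<\alpha\leq5/2$, where the velocity variance is infinite.

For $\alpha>d+3$ we keep the variable $R$. We have $\hat\sigma_R/k^2\to-Q_R$, and $\int dR\,R^{5-2\alpha}\langle|U|^2\rangle$ is finite. Dominated convergence gives
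\be
\alpha>d+3:\quad P(k)\simeq C_4\,k^4,\qquad C_4=\frac{2^\alpha}{(2\pi)^d}\int_0^\infty dR\,R^{1-2\alpha}\left\langle\langle Q_R|{\cal F}_h\rangle^2\right\rangle,
\label{eq:P2}
\ee
and Eq.(\ref{eq:Q}) shows that $C_4>0$. For $\alpha=d+3$, the ranges $R<R_0$ and $R>1/(kR_0)$ contribute $O(k^4)$ at fixed $R_0$. In between, $\hat\sigma_R=-k^2Q_R+O(k^3R^3|U|)$ and we can use Eq.(\ref{eq:Q}). Letting $R_0\to\infty$ after $k\to0$, we find
\be
\alpha=d+3:\quad P(k)\simeq\frac{2}{d^2\,\Gamma(d/2+2)^2}\,k^4\ln(1/k).
\label{eq:P3}
\ee

For $\alpha\leq d+1$, Fatou's lemma still gives $\liminf k^{2(d+1-\alpha)}P(k)\geq C>0$. Consequently $P(k)\to0$, which defines a hyperuniform field \cite{TS}, if and only if $\alpha>d+1$. (See \cite{Klatt} for general sufficient conditions for the hyperuniformity of transported measures.) For $\alpha<d+1$, Eq.(\ref{eq:tail}) and the local integrability of $\xi$ imply that $\ell^{2\beta}\xi(\ell x)$ tends to a pure power law as a tempered distribution when $\ell\to\infty$. Since
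\be
\int d\bk\,e^{i\bk\cdot\bx}\,k^{2\beta-d}=\frac{4^\beta\pi^{d/2}\,\Gamma(\beta)}{\Gamma(d/2-\beta)}\,x^{-2\beta},
\ee
the law (\ref{eq:P1}) continues to hold in the sense of distributions, with the same constant $C$. The amplitudes in Eqs.(\ref{eq:tail}) and (\ref{eq:P1}) were computed by independent methods, so their agreement checks Eq.(\ref{eq:gj}) in every dimension.

\section{Merging and fragmentation of shock nodes}
\label{sec:rates}

\subsection{Collision rates}

We now allow any $\beta>0$ and let $t$ vary. Only finitely many points achieve the maximum (\ref{eq:psi}) over a compact range of $\bx$ and $t>0$. A node can thus appear or disappear only when its paraboloid touches one more point. Almost surely no $d+3$ points lie on a common paraboloid, so a collision involves exactly $d+2$ points. Up to a factor, they have a unique affine relation
\be
\sum_i\mu_i=0,\qquad\sum_i\mu_i\bq_i=0,\qquad\mbox{and we define}\quad W=\sum_i\mu_i|\bq_i|^2 .
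\label{eq:mu}
\ee
We normalize it so that $|\mu_i|$ is the volume of the simplex that omits $\bq_i$, and $W>0$. Then $d!\,W=|\det[1,\bq_i,|\bq_i|^2]|$.

Let the collision occur at time $t$, and let $\cP$ be the paraboloid of time $t'$ through all the points except $i$. Summing over the points with the weights $\mu$ gives
\be
\mu_i\,[\cP(\bq_i)-\psi_i]=\frac W2\left(\frac1{t'}-\frac1t\right).
\ee
The node that omits $i$ is therefore incoming if $\mu_i>0$ and outgoing if $\mu_i<0$. When $j$ coefficients are positive, the collision is of type $j\to d+2-j$, as in the classification of \cite{BV}. The convexity of $|\bq|^2$ excludes $j=1$, so $2\leq j\leq d+1$.

Let $\omega_j$ be the number of such collisions per node and per unit of $\ln t$, and $\omega=\sum_j\omega_j$. By self-similarity these rates are constant. At $t=1$ the Jacobian from $(\bx,c,t)$ to the $d+2$ heights is $d!\,W/2$. The Mecke formula gives
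\be
N\omega_j=\frac{d!\,\langle W;j\rangle}{2\,(d+2)!}\int_0^\infty dc\,e^{-u}\left(\frac{\beta u}{c}\right)^{d+2}(2c)^{d/2+1},
\ee
where $\langle W;j\rangle$ is the mean of $W$ times the indicator of type $j$, for $d+2$ independent points of density $f$. In Eq.(\ref{eq:Nm}) with $s=0$, the variable $u$ has a gamma weight of mean $d+1+d/(2\beta)$. Taking the ratio, we obtain
\be
\omega_j=\frac{(d+1)\beta+d/2}{d+2}\;\frac{\langle W;j\rangle}{\langle\Delta\rangle}.
\label{eq:omega}
\ee
The denominator was computed by Miles \cite{Miles},
\be
\langle\Delta\rangle=\frac{\Gamma(\frac{d+1}{2})}{d!\sqrt\pi}\,\frac{\Gamma[(d+1)\beta+d/2+1]}{\Gamma[(d+1)(\beta+1/2)]}\left[\frac{\Gamma(\beta+1/2)}{\Gamma(\beta+1)}\right]^{d+1}.
\ee

\subsection{Total rate}

The total rate requires the mean absolute value of a determinant. By Vitale's theorem \cite{Vitale}, $n$ independent copies of an integrable random vector $Y\in\mathbb R^n$ satisfy $\langle|\det|\rangle=n!\,{\rm Vol}(Z)$, where $Z=\{\langle\chi Y\rangle:0\leq\chi\leq1\}$ is the zonoid of $Y$. We apply it to $Y=(1,\bz,|\bz|^2)$, which is integrable for $\beta>0$.

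By isotropy, the section of $Z$ at fixed first and last coordinates $(Z_0,Z_2)$ is a $d$-dimensional ball, of radius $Z_1$. The boundary point with outer normal $\zeta$ is obtained by taking for $\chi$ the indicator of $\{\zeta\cdot Y>0\}$, and sets that differ on a positive measure give different points. Apart from half-spaces, which do not contribute to the volume, the nontrivial sets are balls and complements of balls. The points $(Z_0,Z_1{\bf e}_1,Z_2)$ with $Z_1>0$ come from the balls of center $a{\bf e}_1$, $a>0$, and radius $r$, and from the complements of their mirror images. The two families contribute equally.

We define the surface integrals $S_k(a,r)=\oint dS\,f\,n_1^k$ over the sphere $\bz=a{\bf e}_1+r{\bf n}$, on which $|\bz|^2=a^2+r^2+2arn_1$. Moving and dilating the ball gives
\be
\partial_rZ_0=S_0,\quad\partial_aZ_0=S_1,\quad\partial_rZ_2=(a^2+r^2)S_0+2arS_1,\quad\partial_aZ_2=(a^2+r^2)S_1+2arS_2,
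\ee
so the Jacobian is $2ar(S_0S_2-S_1^2)$. Since $2(\alpha-1)\bz f=-\nabla[(1+|\bz|^2)f]$, the radius $Z_1$ is also a surface integral. From ${\rm Vol}(Z)=V_d\int dZ_0\,dZ_2\,Z_1^d$ we obtain
\be
\langle W\rangle=4(d+1)(d+2)V_d\int_0^\infty da\int_0^\infty dr\;ar\,Z_1^d\,(S_0S_2-S_1^2),\qquad
Z_1=-\frac{(1+a^2+r^2)S_1+2arS_2}{2(\alpha-1)} .
\label{eq:W}
\ee
With Eq.(\ref{eq:omega}), this gives $\omega$ for all $d$ and $\alpha$.

\subsection{Two and three dimensions}

The number densities of nodes and voids both decay as $t^{-d\gamma}$. By homogeneity we can count them in Lagrangian space, where they do not move. A collision of type $j$ reduces the number of nodes by $2j-d-2$. The number of voids changes only in a merger $d+1\to1$, which removes the interior point. With $\eta=N_{\rm void}/N$, this gives
\be
\sum_j(2j-d-2)\,\omega_j=d\gamma,\qquad\omega_{d+1}=d\gamma\,\eta .
\label{eq:balance}
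\ee
For $d\geq2$ these static relations do not determine the rates, but for $d\leq3$ the total rate closes the system,
\begin{align}
d=2:&\quad\omega_3=\gamma,\quad\omega_2=\omega-\gamma;\nonumber\\
d=3:&\quad\omega_4=3\gamma\eta,\quad\omega_3=\frac{\omega+3\gamma}{2}-2\omega_4,\quad\omega_2=\frac{\omega-3\gamma}{2}+\omega_4 .
\label{eq:d23}
\end{align}
The ratio $\eta$ is the mean sum of the normalized solid angles of a contact simplex. It is known to equal the same sum for independent points of density $\propto(1+|\bz|^2)^{1/2-\alpha}$ \cite{GKT1}, which was computed in \cite{Kabluchko}. For $d=3$, writing $f_b(s)$ for the probability density proportional to $(1+s^2)^{-b}$ on the line, this reads
\be
\eta=\frac12-6\int_{-\infty}^\infty ds\,f_{4\beta+2}(s)\left[f_{\beta+1}(0)\int_0^sds'\,(1+s'^2)^{\beta-1/2}\right]^2 .
\label{eq:eta}
\ee

\subsection{The case $\alpha=d+1$}

At the threshold of hyperuniformity we have $\gamma=1$, and the rates have an additional symmetry. It comes from the conformal invariance that relates this exponent to ideal Voronoi tessellations of hyperbolic space \cite{IPVT}. Let ${\bf n}_i\in S^d$ be the stereographic image of $\bz_i$. A fixed linear map sends $(1,\bz_i,|\bz_i|^2)$ to $(1+|\bz_i|^2)(1,{\bf n}_i)$, and $(0,{\bf 0},1)$ to $(1,{\bf n}_\infty)$, where ${\bf n}_\infty$ is the pole. For $\alpha=d+1$, the weight $W\prod_if(\bz_i)\,d\bz_i$ is proportional to $|\det[1,{\bf n}_i]|$ times the uniform measure. By rotational invariance we may also draw ${\bf n}_\infty$ uniformly.

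We now have $d+3$ exchangeable points. Their affine relation, normalized by cofactors, splits them into two sign classes with the same total absolute weight $S$. The determinant above is the absolute coefficient of ${\bf n}_\infty$. By Eq.(\ref{eq:mu}), $j$ is the size of the class that does not contain ${\bf n}_\infty$. Averaging over the choice of the pole among the $d+3$ points, we find that $\omega_j$ is proportional to the mean of $S$ times the number of classes of size $j$. The two sizes add up to $d+3$. Using Eq.(\ref{eq:balance}), we obtain in every dimension
\be
\alpha=d+1:\qquad\omega_j=\omega_{d+3-j},\qquad\omega=d .
\ee
In two dimensions $\omega_2=\omega_3=1$, so there is exactly one flip per merger. In three dimensions Eq.(\ref{eq:eta}) gives $\eta=27/143$, whence $\omega_2=\omega_4=81/143$ and $\omega_3=267/143$.

\section{Limit $\alpha\to\infty$}
\label{sec:Kida}

After lengths are rescaled by $\sqrt\alpha$ and heights around unity by $\alpha$, the intensity tends to $e^{-\psi}$ on the whole real line. This is the Kida regime \cite{Kida,V1}, or Gaussian--Voronoi tessellation \cite{GKT2}. We work directly with this intensity, for which $u=(2\pi)^{d/2}e^{-c}$ and $\gamma=1/2$.

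\subsection{Density correlation}

The derivation of Eq.(\ref{eq:gj}) is unchanged, with $\lambda_0=\lambda_1=\lambda_2=(2\pi)^{(d-1)/2}e^{-\psi}$ and $\psi_{\min}=-\infty$. We have $I=\lambda_0\Phi$ and $A_k=\lambda_0\Phi^{(k)}$, where $\Phi(a)=\sqrt{\pi/2}\,e^{a^2/2}{\rm erfc}(-a/\sqrt2)$. The integral over $\psi$ is elementary. Redefining $D=\Phi\Phi''-\Phi'^2$ and $E=\Phi\Phi''$, we are left with
\be
g_j(x)=\frac{(d+1)\,(2d+1-j)!\,x^{1-j}}{d\;j!\,p!\,(p+2)!}\int_{-\infty}^\infty da\,
\frac{(\Phi_1\Phi_2)^{p-1}\left[p(p+2)D_1D_2+jp\,(D_1E_2+E_1D_2)+j^2E_1E_2\right]}{(\Phi_1+\Phi_2)^{2d+2-j}} .
\ee
The integrand has Gaussian decay in $a$, uniformly for $x\leq1$. Since $\Phi(a)+\Phi(-a)=\sqrt{2\pi}\,e^{a^2/2}$, we again have $1+\xi\simeq Bx^{1-d}$, with
\be
B=\frac{d(d+1)^2}{2}\int_{-\infty}^\infty da\,\frac{\Phi''(a)\Phi''(-a)}{(2\pi e^{a^2})^{d/2+1}}
=\frac{(d+1)^2}{2d^{3/2}(2\pi)^{(d+1)/2}}\left[(d^2+2d+3)\arccos\frac1{d+1}-3\sqrt{d(d+2)}\right].
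\ee
To evaluate the integral we wrote $\Phi''(\pm a)$ as integrals over $\tau_1,\tau_2>0$ and integrated over $a$. This leaves the moment of $\tau_1^2\tau_2^2$ over a quadrant for two Gaussian variables of correlation $-1/(d+1)$. For $d=1$ we find $\xi(0^+)=1-3\sqrt3/\pi$, which is the value $-3P_{\rm void}''(0)$ implied by the results of \cite{V1}.

\subsection{Collision rates}

The points $\bz_i=\bq_i-\bx$ are now standard Gaussian, and Eq.(\ref{eq:omega}) becomes
\be
\omega=\frac{d+1}{2(d+2)}\frac{\langle W\rangle}{\langle\Delta\rangle},\qquad
\langle\Delta\rangle=\frac{2^{d/2}\sqrt{d+1}\;\Gamma(\frac{d+1}{2})}{d!\sqrt\pi}.
\ee
In Eq.(\ref{eq:W}) we have $Z_1=-S_1$ and $S_k=(-1)^kr^{d-1}e^{-(a^2+r^2)/2}\Theta^{(k)}(ar)$, where $\Theta(w)=w^{1-d/2}{\rm I}_{d/2-1}(w)$ and ${\rm I}_l$, $K_l$ are the modified Bessel functions. Integrating at fixed $w=ar$ gives
\be
\langle W\rangle=4(d+1)(d+2)V_d\int_0^\infty dw\,w^{l+1}K_l[(d+2)w]\,\Theta'^d\,(\Theta\Theta''-\Theta'^2),\qquad l=\frac{(d+2)(d-1)}{2}.
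\ee

In three dimensions $\Theta=\sqrt{2/\pi}\,\sinh w/w$, so that
\be
\omega=\frac{256}{\pi}\int_0^\infty\frac{dw}{w^4}\,K_5(5w)\,g(w),\qquad g(w)=(w\cosh w-\sinh w)^3(\sinh^2w-w^2).
\ee
Linearizing the hyperbolic functions gives $16g={\cal L}[\sinh bw]$, where, with $\partial=\partial/\partial b$,
\be
{\cal L}=(\partial-1)^3\big|_{b=5}+(5-9\partial+7\partial^2-11\partial^3+12\partial^4-4\partial^5)\big|_{b=3}
-(10-6\partial+6\partial^2-10\partial^3-12\partial^4+12\partial^5)\big|_{b=1}.
\ee
The Taylor series of $g$ has nonnegative coefficients and starts at $w^{13}$. We can thus integrate term by term, and ${\cal L}$ annihilates $b^{2n+1}$ for $n\leq5$. For $n\geq6$ we have
\be
\int_0^\infty\frac{dw}{w^4}\,K_5(5w)\,\frac{w^{2n+1}}{(2n+1)!}=\frac{25\sqrt\pi}{32}\,\frac{\Gamma(n-7/2)}{n!\,25^n}.
\ee
This is the coefficient of $b^{2n+1}$ in $(5\pi/42)\,b\,(1-b^2/25)^{7/2}$, whose series converges at $b=5$ together with its first three derivatives. Therefore
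\be
d=3:\quad\omega=\frac{40}{21}\,{\cal L}\left[b\Big(1-\frac{b^2}{25}\Big)^{7/2}\right]=\frac{4318047-1286374\sqrt6}{656250}\simeq1.778 .
\ee
Here $\eta=1/2-(3/\pi)\arcsin(1/3)$ is the angle sum of the regular tetrahedron \cite{GKT1,GKT2}. Equation (\ref{eq:d23}) then gives $\omega_4\simeq0.263$ for the mergers $4\to1$, $\omega_3\simeq1.113$ for the collisions $3\to2$, and $\omega_2\simeq0.402$ for the fragmentations $2\to3$.

In two dimensions it is simpler to use complex coordinates, in which $2W=|{\rm Im}[(z_1-z_2)(z_3-z_4)\overline{(z_1-z_3)(z_2-z_4)}]|$. The combinations
\be
\zeta_1=\frac{z_1+z_2-z_3-z_4}{2},\qquad\zeta_2=\frac{z_1-z_2+z_3-z_4}{2},\qquad\zeta_3=\frac{z_1-z_2-z_3+z_4}{2}
\ee
are independent standard Gaussian vectors, and the two products equal $\zeta_2^2-\zeta_3^2$ and $\zeta_1^2-\zeta_3^2$. Hence $W$ is the area of the triangle $(\zeta_1^2,\zeta_2^2,\zeta_3^2)$. The variable $\zeta^2/2$ is isotropic with an exponential modulus, so its real part has density $K_0(|s|)/\pi$. The zonoid of $(1,\zeta^2/2)$ is then a solid of revolution, of radius $|s|K_1(|s|)/\pi$ at abscissa $\int_s^\infty ds'K_0(|s'|)/\pi$. Vitale's theorem gives
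\be
\langle W\rangle=\frac{24}{\pi^2}\int_0^\infty ds\,s^2K_0K_1^2=\frac{4}{\pi^2}\int_0^\infty ds\,(1-3s^2)K_0^3,
\ee
where we integrated the derivatives of $s^2K_0^2K_1$ and $sK_0^3$. The two remaining moments are known \cite{Bailey}: $\int_0^\infty K_0^3=\kappa$ and $\int_0^\infty s^2K_0^3=\kappa/9-\pi^4/(24\kappa)$, with $\kappa=3\,\Gamma(1/3)^6/(2^{17/3}\pi)$. We obtain
\be
d=2:\quad\omega_3=\frac12,\qquad\omega_2=\frac{2\kappa}{\sqrt3\,\pi^2}+\frac{\sqrt3\,\pi^2}{8\kappa}-\frac12\simeq0.620 .
\ee

\section{Conclusion}
\label{sec:end}

We have extended to all dimensions the density correlation obtained in \cite{V1} on the line, over the whole range of $\alpha$ where the mass variance is finite. At small separations the result depends strongly on the dimension, with $1+\xi\propto x^{1-d}$. On large scales there are three regimes. For $\alpha<d+1$ the highest peaks generate a positive, non-integrable correlation. For $d+1<\alpha<d+3$ they still govern the spectrum, but the density is hyperuniform. For $\alpha>d+3$ the conservation laws impose a $k^4$ tail. The low-$k$ laws are established pointwise for $\alpha>d+1$ and in the sense of distributions for $\alpha<d+1$. At $\alpha=d+1$ we have only shown that $P(k)$ stays bounded away from zero as $k\to0$.

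We have also made quantitative the picture of merging and fragmentation given in \cite{BV}. The total collision rate is explicit in every dimension, and so is the rate of each type for $d\leq3$. In the Kida regime complete mergers are a minority of the collisions, about $45\%$ in two dimensions and $15\%$ in three. For $d\geq4$ the individual rates remain in the form (\ref{eq:omega}).

The squared determinants that appear in Eq.(\ref{eq:gjT}) are also present in the higher-order density correlations, which may be accessible by the same method. The density defined for $d\geq2$ by the standard continuity equation depends on the history of the flow and would require a different approach.

\end{document}
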